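# The conditional GMC structure characterizes the critical diamond polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark proved that the critical polymer measures $M_r$ on the diamond fractal are related by conditional Gaussian multiplicative chaos (GMC). We prove the converse. Any family of random measures with this property, with the same mean and covariance, and with a finite moment of order $2+\varepsilon$ has the same laws as $(M_r)$. No independence, Markov property or renormalization identity is assumed. The polymer is also extremal: if its covariance is multiplied by $\gamma$, there is no such family for $\gamma>1$, and there is a continuum of them for $\gamma<1$. The main tool is a universality theorem for GMC with coupling strength tending to infinity.

## 1. Setting and results

### The model

Fix $b\ge2$. The edges of generation $n$ are the words in $E_n=(\{1,\dots,b\}^2)^n$. The child $e(i,j)$ of $e$ is the $j$th segment on the $i$th branch of $e$.

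A path is a sequence $p=(p_n)_{n\ge0}$ with $p_0=E_0$, in which $p_{n+1}$ is obtained by choosing a branch $i$ for each $e\in p_n$ and replacing $e$ by $e(i,1),\dots,e(i,b)$. The paths form a compact space $\Gamma$. The measure $\mu$ makes all branch choices independent and uniform. Let $\Gamma_n$ be the set of possible values of $p_n$.

For $S\subset E_n$ put $[S]=\{p:S\subset p_n\}$. These sets are clopen. We abbreviate $\nu([S])$ to $\nu[S]$ and $[\{e\}]$ to $[e]$, so that $\mu[e]=b^{-n}$. Put $I_n(p,p')=|p_n\cap p'_n|$.

We use the following facts about Clark's random measures $(M_r)_{r\in\mathbb R}$. They are proved in [2] and summarized in [1, §3.4]. Let $\kappa^2=2/(b-1)$.

**(F1)** The mass $M_r(\Gamma)$ has mean one, and its variance $R(r)$ satisfies
$$R(r+1)=\frac{(1+R(r))^b-1}{b},\qquad R(r)\sim\frac{\kappa^2}{|r|}\quad(r\to-\infty).$$
Its centered moments of all orders $\ge2$ are finite and positive, and tend to $0$ as $r\to-\infty$.

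**(F2)** The vector $(M_r[P])_{P\in\Gamma_n}$ has the law of $(\mu[P]\prod_{e\in P}W'_e)_P$, where the $W'_e$ are independent copies of $M_{r-n}(\Gamma)$. Hence $\mathbb EM_r=\mu$, and $\upsilon_r:=\mathbb EM_r^{\otimes2}$ is given by
$$\upsilon_r([P]\times[P'])=\mu[P]\mu[P'](1+R(r-n))^{|P\cap P'|}.$$
The marginals of $\upsilon_r$ equal $(1+R(r))\mu$, and $\upsilon_r\ge\mu^{\otimes2}$.

**(F3)** The intersection time $T=\lim_n\kappa^2I_n/n^2$ exists and is finite $\upsilon_r$-a.e. It vanishes $\mu^{\otimes2}$-a.e., and $\upsilon_{r+a}=e^{aT}\upsilon_r$.

Call a finite measure $\nu$ on $\Gamma$ *admissible* if $\int e^{aT}d\nu^{\otimes2}<\infty$ for all $a>0$ and $T$ is positive semidefinite on $L^2(\nu)$. The GMC with reference measure $\nu$ and covariance $aT$ then exists (see §2). We denote its law by $\mathcal G_a(\nu)$. For random $\nu$, we write $\mathrm{GMC}_a(\nu)$ for a random measure whose conditional law given $\nu$ is $\mathcal G_a(\nu)$.

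A *GMC flow* is a family of laws of a.s. admissible random measures $(N_r)_{r\in\mathbb R}$ such that
$$\mathrm{GMC}_a(N_r)\overset d=N_{r+a}\qquad(r\in\mathbb R,\ a>0).$$

### Previous results

The main theorem of [1] says that $(M_r)$ is a GMC flow. Clark and Tsai [3] proved the analogous statement for the polymer measures [4] of the critical 2d stochastic heat flow [5], and coupled these measures into a Markov martingale.

Both proofs rely on a uniqueness theorem that assumes a product structure. On the diamond, the characterization in [2] assumes the renormalization identity with independent factors, together with conditions on moments of all orders. For the stochastic heat flow, Tsai's characterization [6] assumes independent increments, the Chapman–Kolmogorov equation and four prescribed moments. To my knowledge, no converse to the conditional GMC theorem was known in either model.

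### New results

For $\gamma>0$ put
$$\upsilon_r^\gamma=\mu^{\otimes2}+\gamma(\upsilon_r-\mu^{\otimes2}).$$
By (F3), $\upsilon^\gamma_{r+a}=e^{aT}\upsilon_r^\gamma$. Thus every $\gamma$ is compatible with the flow property at the level of second moments.

**Theorem 1 (characterization).** Fix $r_0\in\mathbb R$ and $\gamma>0$. Consider the GMC flows satisfying
$$\mathbb EN_{r_0}=\mu,\qquad \mathbb EN_{r_0}^{\otimes2}=\upsilon^\gamma_{r_0},\qquad \mathbb EN_{r_0}(\Gamma)^{2+\varepsilon}<\infty\ \text{ for some }\varepsilon>0.$$

1. If $\gamma=1$, there is exactly one, namely $(M_r)$.
2. If $\gamma>1$, there is none.
3. If $\gamma<1$, there is a continuum of them.

The existence half of part 1 is Clark's theorem. The next result shows that, at large coupling, the reference measure $M_{r-t}$ in his theorem can be replaced by any measure with the same two moments, subject to an integrability bound.

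**Theorem 2 (universality at infinite coupling).** Fix $r\in\mathbb R$ and $\gamma>0$. For all large integers $t$, let $\nu_t$ be a random measure with $\mathbb E\nu_t=\mu$ and $\mathbb E\nu_t^{\otimes2}=\upsilon^\gamma_{r-t}$. Then $\nu_t$ is a.s. admissible. Suppose that, for some $\varepsilon>0$,
$$\sup_t\mathbb E\big[\mathrm{GMC}_t(\nu_t)(\Gamma)^{2+\varepsilon}\big]<\infty.\tag{1}$$
Then $\gamma\le1$. If $\gamma=1$, the conditional laws $\mathcal G_t(\nu_t)$ converge weakly to the law of $M_r$, in probability.

Condition (1) cannot be omitted; see §7.

**Corollary 3.** There are deterministic admissible measures $\nu_t\to\mu$ such that $\mathrm{GMC}_t(\nu_t)\to M_r$ in law.

To see this, apply Theorem 2 to $M_{r-t}$, for which (1) follows from Clark's theorem, and choose typical realizations. The corollary gives a precise meaning to the heuristic of [1] that $M_r$ is a GMC over $\mu$ with infinite coupling.

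I do not know whether $\varepsilon=0$ is allowed in Theorem 1. No claim is made here about the stochastic heat flow.

### Idea of the proof

Bias the Gaussian field by a path $p$, and let $\Lambda(p)$ be the resulting increase in expected mass. A Cauchy–Schwarz inequality between orthogonal components of the chaos bounds the mean square of $\Lambda$ using second moments only, up to an overlap term. Gaussian convexity makes the overlap term negligible.

When $\gamma=1$, the bound equals the square of the mean, so $\Lambda$ is asymptotically constant. This forces the chaos to factor into independent edge weights. A Lindeberg argument then identifies its law.

## 2. Preliminaries

### Localizing the kernel

Define $T_e$ like $T$, but counting only common edges that descend from $e$. Then $T_e\ge0$, and $T_e$ vanishes off $[e]^2$. Call an admissible $\nu$ *local* if every $T_e$ exists $\nu^{\otimes2}$-a.e. and is positive semidefinite on $L^2(\nu)$. In that case $T=\sum_{e\in E_n}T_e$, and each $T_e$ is the sum of the kernels of its children.

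**Lemma 4.** We have $\int I_n^2\,d\upsilon_s\le C_sn^4$ for $n\ge1$. A random measure with $\mathbb E\nu^{\otimes2}=\upsilon_s^\gamma$ is a.s. local. For $P,P'\in\Gamma_n$ and $S\subset P\cap P'$,
$$\begin{aligned}&\int_{[P]\times[P']}\prod_{e\in S}(e^{tT_e}-1)\,d\upsilon_s\\&\quad=\mu[P]\mu[P']\,\big(R(s+t-n)-R(s-n)\big)^{|S|}\,(1+R(s-n))^{|P\cap P'|-|S|}.\end{aligned}\tag{2}$$

*Proof.* Cut each path into its pieces inside the edges of generation $n$. By (F2), the restriction of $\upsilon_s$ to $[P]\times[P']$ is $\mu[P]\mu[P']$ times a product measure. This product has a factor $\upsilon_{s-n}$ for each $e\in P\cap P'$ and a factor $\mu$ for each $e\in P\triangle P'$. On the factor of a common edge $e$, the kernel $T_e$ is $T$. So (F3) gives the existence of $T_e$ and formula (2).

Put $\theta_n=\log\frac{1+R(s+1-n)}{1+R(s-n)}$. By (F1), $\theta_n\ge c_s/n^2$. By (F2), $\int e^{\theta_nI_n}d\upsilon_s=1+R(s+1)$. Hence $I_n/n^2$ is bounded in $L^2(\upsilon_s)$.

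It follows that the positive semidefinite kernels whose limit defines $T_e$ converge in $L^1(\upsilon_s)$. Since $\upsilon_s^\gamma\le(1\vee\gamma)\upsilon_s$, a subsequence converges a.s. in $L^1(\nu^{\otimes2})$. The same domination and (F3) show that all exponential moments of $T$ are a.s. finite. So $T_e\in L^2(\nu^{\otimes 2})$ is positive semidefinite on bounded functions, and hence on $L^2(\nu)$. ∎

### GMC

Let $\nu$ be deterministic. Let $Y:\ell^2\to L^2(\nu)$ be bounded, and suppose that $YY^*$ has a kernel $K\ge0$ with all exponential moments. Write $Y(p)=((Y\mathbf e_k)(p))_k$, and let $g$ be a sequence of independent standard Gaussians, with expectation $\mathbb E_g$.

The following facts come from Shamov's theory [7]; see [1, §2.1 and Appendix A].

**(G1)** There is a unique random measure $N=N(g)$, the GMC, such that for all measurable $F\ge0$,
$$\mathbb E_g\int F(g,p)\,N(dp)=\int\mathbb E_gF(g+Y(p),p)\,\nu(dp).$$

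**(G2)** $\mathbb E_gN^{\otimes2}=e^K\nu^{\otimes2}$.

**(G3)** If $Y$ is averaged over the cylinders of generation $k$, the masses of the resulting finite-dimensional chaoses converge to those of $N$ in every $L^u$, $u<\infty$, as $k\to\infty$. In particular, the law of $N$ depends only on $(\nu,K)$, and $\mathcal G_a(\nu)$ is measurable in $\nu$.

We also use a theorem of Chen [8, Theorem 1], who credits earlier cases to Auffinger–Chen and Guerra. If $F$ is a convex Lipschitz function of a finite-dimensional Gaussian vector, then $u\mapsto u^{-1}\log\mathbb Ee^{uF}$ is convex. The logarithm of a finite-dimensional chaos mass is such a function, so (G3) gives:

**(G4)** If $\nu(A)>0$, then $u\mapsto\log\|N(A)\|_{L^u}$ is convex on $[1,\infty)$.

Liu and Xie [9] applied this convexity to GMC and polymers.

## 3. Two lemmas for a fixed reference measure

In this section $\nu$ is deterministic and local, and $t>0$ and $n$ are fixed.

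For $e\in E_n$, factor $tT_e=Y_eY_e^*$ by the spectral theorem. Put $Y=\bigoplus_eY_e$ and $g=(g_e)_{e\in E_n}$, with independent blocks $g_e$. The associated chaos $N$ has law $\mathcal G_t(\nu)$.

For $A\subset E_n$, (G1) shows that $N^A=\mathbb E_g[N\mid g_e,\ e\in A]$ is the GMC with covariance $t\sum_{e\in A}T_e$. The Hoeffding components of $N$ are
$$N_S=\sum_{A\subset S}(-1)^{|S\setminus A|}N^A.$$
Put $Z=N(\Gamma)$ and $Z_S=N_S(\Gamma)$. Define the nonnegative quantities
$$k_S=\prod_{e\in S}(e^{tT_e}-1),\qquad\lambda_S(p)=\int k_S(p,p')\,\nu(dp'),\qquad h_e=\sum_{S\ni e}\lambda_S,$$
$$v_S=\int k_S\,d\nu^{\otimes2},\qquad v_S(P)=\int_{[P]^2}k_S\,d\nu^{\otimes2}.$$
Note that $k_S$ vanishes off $[S]^2$.

**Lemma 5.** Let $f,f'$ be bounded measurable functions on $\Gamma$.

(a) $\mathbb E_g[N_S(f)N_S(f')]=\int(f\otimes f')k_S\,d\nu^{\otimes2}$.

(b) If $S_1,\dots,S_k$ are pairwise disjoint, then $\mathbb E_g[N(f)\prod_iZ_{S_i}]=\int f\prod_i\lambda_{S_i}\,d\nu$.

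(c) If $S\cap S'=\emptyset$ and $P\in\Gamma_n$, then
$$\int_{[P]}\lambda_S\lambda_{S'}\,d\nu\le\big(v_{S\cup S'}(P)\,v_S\,v_{S'}\big)^{1/2}.$$

(d) For $q\ge2$, $\int h_e^{q-1}d\nu\le\mathbb E_gN[e]^q$.

*Proof.* (a) By orthogonality and (G2), the two sides have the same sum over $S\subset A$, for every $A$. Apply Möbius inversion.

(b) By (G1), orthogonality and (a),
$$\int f(p)\,\mathbb E_gZ_S(g+Y(p))\,\nu(dp)=\mathbb E_g[N(f)Z_S]=\int f\lambda_S\,d\nu.$$
Hence $\mathbb E_gZ_S(g+Y(p))=\lambda_S(p)$ for $\nu$-a.e. $p$. The $Z_{S_i}$ depend on disjoint sets of blocks. Their product is therefore in $L^2$, and they remain independent after the shift by $Y(p)$. Apply (G1) to the product.

(c) The product $Z_SZ_{S'}$ lies in the Hoeffding space of $S\cup S'$ and has squared norm $v_Sv_{S'}$. By (b), the left side equals $\mathbb E_g[N_{S\cup S'}[P]\,Z_SZ_{S'}]$. Apply Cauchy–Schwarz and (a).

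(d) The function $h_e$ vanishes off $[e]$. By (G1) and (G2), for $\nu$-a.e. $p$,
$$h_e(p)\le\int_{[e]}e^{tT(p,p')}\nu(dp')=\mathbb E_g\big[N[e](g+Y(p))\big].$$
Apply Jensen's inequality, integrate over $[e]$, and use (G1). ∎

From now on, fix $\delta\in(0,1]$ and put
$$q=2+\delta,\qquad H_n=\sum_{e\in E_n}\mathbb E_gN[e]^q,\qquad J_n=\mathbb E_g\int I_n^2\,dN^{\otimes2}.$$

**Lemma 6 (no heavy edges).** Let $B\ge1$. Suppose that $\mathbb E_gZ^{2+4\delta}\le B$ and $\max_{e\in E_n}\nu[e]\le2b^{-n}$. Then
$$H_n\le CJ_n^{1/2}b^{-\eta n},$$
where $\eta>0$ depends only on $\delta$, and $C$ only on $\delta$ and $B$.

*Proof.* We have $\sum_eN[e]^2=\int I_n\,dN^{\otimes2}$. For $2\le u\le2+2\delta$, Cauchy–Schwarz gives
$$\sum_e\mathbb E_gN[e]^u\le\mathbb E_g\int Z^{u-2}I_n\,dN^{\otimes2}\le(\mathbb E_gZ^{2u-2})^{1/2}J_n^{1/2}\le(BJ_n)^{1/2}.$$

Put $x_e=\mathbb E_gN[e]^2$ and $y_e=\mathbb E_gN[e]^{2+2\delta}$. Since $q$ is the midpoint of $2$ and $2+2\delta$, (G4) gives
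$$\mathbb E_gN[e]^q\le x_e^{q/4}y_e^{\beta},\qquad\beta=\frac q{4+4\delta}\in(0,1).$$
The two exponents add up to $1+\theta$, where $\theta=\delta^2/(4+4\delta)>0$. By Hölder's inequality,
$$H_n\le(\max_ex_e)^\theta\Big(\sum_ex_e\Big)^{1-\beta}\Big(\sum_ey_e\Big)^\beta\le(\max_ex_e)^\theta(BJ_n)^{1/2}.$$
Finally, $\mathbb E_gN[e]\le2b^{-n}$ and $\mathbb E_gN[e]^{2+4\delta}\le B$. Interpolation gives $x_e\le C'b^{-cn}$ with $c=c(\delta)>0$. ∎

## 4. Rigidity

Assume the hypotheses of Theorem 2, and take $4\delta\le\varepsilon$. By Lemma 4, §3 applies to $\nu=\nu_t$. The quantities defined there are now random, and $\mathbb P,\mathbb E$ refer to the randomness of $\nu_t$. Write $R_n=R(r-n)$.

Fix $n$ and let $t\to\infty$. By (F1)–(F3) and (2),
$$\nu[P]\to\mu[P]\quad\text{in }L^2,\tag{3}$$
$$\mathbb E\int_{[P]\times[P']}k_S\,d\nu^{\otimes2}\to\gamma\mu[P]\mu[P']R_n^{|S|}\qquad(\emptyset\ne S\subset P\cap P').\tag{4}$$
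Also $\mathbb EJ_n=\int I_n^2\,d\upsilon_r^\gamma=O(n^4)$. So Lemma 6, (1), (3) and Markov's inequality give
$$\lim_{n\to\infty}\limsup_{t\to\infty}\mathbb P(H_n>x)=0\qquad(x>0).\tag{5}$$

**Proposition 7.** We have $\gamma\le1$. If $\gamma=1$, then for every $m$ and $d\in E_m$,
$$\int_{[d]}\big|\lambda_{\{d\}}-b^{-m}R_m\big|\,d\nu_t\to0\quad\text{in probability}.$$

*Proof.* Put $\Lambda=\lambda_{\{d\}}$ and $\rho=b^{-m}R_m>0$. Let $n\ge m$. Throughout the proof, $P$ ranges over the elements of $\Gamma_n$ with $[P]\subset[d]$. Let $\mathcal S_P$ be the family of nonempty subsets of $P$ consisting of descendants of $d$. Additivity of the kernels gives
$$\Lambda=\sum_{S\in\mathcal S_P}\lambda_S\quad\text{on }[P].$$
Expanding the marginal identity of (F2) for $\upsilon_{r-m}$, inside the edge $d$, gives
$$\sum_{S\in\mathcal S_P}\mu[S]R_n^{|S|}=\rho.\tag{6}$$

Let $\sum^*$ denote summation over ordered pairs of disjoint sets $S,S'\in\mathcal S_P$. Define
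$$\widetilde\Lambda=\Big({\sum}^*\lambda_S\lambda_{S'}\Big)^{1/2}\quad\text{on }[P],$$
$$L_P=\sum_{S\in\mathcal S_P}\frac{v_S}{\mu[S]},\qquad U_P={\sum}^*\mu[S]\mu[S']\frac{v_{S\cup S'}(P)}{\mu[P]^2}.$$
By (4) and (6), for fixed $n$,
$$\lim_t\mathbb EL_P=\gamma\rho,\qquad\lim_t\mathbb EU_P\le\gamma\rho^2.\tag{7}$$

*Step 1: the error terms.* Define $\omega_P\ge0$ by
$$\mu[P]\,\omega_P=2\Big|\int_{[P]}\Lambda\,d\nu-\mu[P]L_P\Big|+2\int_{[P]}(\Lambda-\widetilde\Lambda)\,d\nu+\big|\nu[P]-\mu[P]\big|L_P.$$
We claim that
$$\lim_{n\to\infty}\limsup_{t\to\infty}\mathbb P\Big(\sum_P\mu[P]\omega_P>x\Big)=0\qquad(x>0).\tag{8}$$

For the first term, Lemma 5(a) gives, for $S\in\mathcal S_P$,
$$\int_{[P]}\lambda_S\,d\nu-\frac{\mu[P]}{\mu[S]}v_S=\mathbb E_g\Big[\Big(N_S[P]-\frac{\mu[P]}{\mu[S]}Z_S\Big)Z_S\Big].$$
By (4), the second moment of the first factor under $\mathbb E\mathbb E_g$ tends to $\gamma\mu[P]^2R_n^{|S|}(1-2+1)=0$, while that of $Z_S$ stays bounded. So the first term tends to $0$ in $L^1$ for fixed $n$. The third term tends to $0$ in probability by (3) and (7).

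For the second term, $\Lambda^2-\widetilde\Lambda^2$ is the sum of $\lambda_S\lambda_{S'}$ over intersecting pairs. It is therefore at most $\sum_eh_e^2$. Since $1<q-1\le2$,
$$0\le\Lambda-\widetilde\Lambda\le\Big(\sum_eh_e^2\Big)^{1/2}\le\Big(\sum_eh_e^{q-1}\Big)^{1/(q-1)}.$$
By Lemma 5(d) and Hölder's inequality,
$$\int_{[d]}(\Lambda-\widetilde\Lambda)\,d\nu\le\nu(\Gamma)^{\frac{q-2}{q-1}}H_n^{\frac1{q-1}}.$$
Together with (5), this proves (8).

*Step 2: the main inequality.* Lemma 5(c) and Cauchy–Schwarz give
$$\int_{[P]}\widetilde\Lambda^2d\nu\le{\sum}^*\big(\mu[S]\mu[S']v_{S\cup S'}(P)\big)^{1/2}\Big(\frac{v_Sv_{S'}}{\mu[S]\mu[S']}\Big)^{1/2}\le\mu[P]\sqrt{U_P}\,L_P.$$
Put
$$D_P=\frac1{\mu[P]L_P}\int_{[P]}(\widetilde\Lambda-L_P)^2d\nu.$$
If $L_P=0$, then $\Lambda=0$ a.e. on $[P]$, and we set $D_P=0$. Expanding the square and using the definition of $\omega_P$ gives
$$L_P+D_P\le\sqrt{U_P}+\omega_P.\tag{9}$$

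*Step 3: averaging.* By (3), (7) and (8), we can choose $n=n(t)\to\infty$ slowly and events $G_t$ with $\mathbb P(G_t)\to1$ such that:

- $\max_P\mathbb EU_P\le\gamma\rho^2+o(1)$;
- on $G_t$, $\nu[P]\le2\mu[P]$ for every $P$;
- on $G_t$, $\sum_P\mu[P]\omega_P$ is bounded by a deterministic $o(1)$.

Write
$$\langle X\rangle=\mathbb E\Big[\mathbf 1_{G_t}\sum_Pb^m\mu[P]X_P\Big].$$
This is integration against a measure of mass $\mathbb P(G_t)$, and $\langle\omega\rangle\to0$.

The sum $\sum_P\mu[P]L_P$ equals $v_{\{d\}}$, whatever $n$ is. It is at most $\mathbb E_gZ^2$, so it is uniformly integrable by (1). Hence $\langle L\rangle\to\gamma\rho$. Averaging (9) yields
$$\gamma\rho+\langle D\rangle\le\langle\sqrt U\rangle+o(1)\le\sqrt\gamma\,\rho+o(1).\tag{10}$$
Therefore $\gamma\le1$.

*Step 4: the case of equality.* Let $\gamma=1$. Then (10) gives $\langle D\rangle\to0$ and $\langle\sqrt U\rangle\to\rho$. Since $\langle U\rangle\le\rho^2+o(1)$, we get $\langle(\sqrt U-\rho)^2\rangle\to0$. The quantity $\sqrt U+\omega-L$ is nonnegative by (9), and its average tends to $0$. Hence $\langle|L-\rho|\rangle\to0$.

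On $G_t$, the triangle inequality and Cauchy–Schwarz give
$$\int_{[P]}|\Lambda-\rho|\,d\nu\le\mu[P]\Big(\omega_P+\sqrt{2D_PL_P}+2|L_P-\rho|\Big).$$
Sum over $P$ and take expectations on $G_t$. Since $\langle\sqrt{DL}\rangle^2\le\langle D\rangle\langle L\rangle\to0$, the result follows. ∎

**Proposition 8 (factorization).** Let $\gamma=1$ and fix $n$. Put $W_e=1+b^nZ_{\{e\}}$ for $e\in E_n$. Given $\nu_t$, these variables are independent with mean one. For every $e\in E_n$ and $P\in\Gamma_n$, in probability,
$$\mathbb E_g(W_e-1)^2\to R_n,\qquad\Delta_P:=\mathbb E_g\Big(N[P]-\mu[P]\prod_{e\in P}W_e\Big)^2\to0.\tag{11}$$

*Proof.* Each $Z_{\{e\}}$ is a centered function of $g_e$. The variance of $W_e$ is $b^{2n}\int\lambda_{\{e\}}d\nu$, which tends to $R_n$ by Proposition 7 and (3).

Put $c=\mu[P]^2(1+R_n)^{|P|}$. By independence, $\mathbb E_g(\mu[P]\prod_{e\in P} W_e)^2\to c$ in probability. By Lemma 5(b),
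$$\mu[P]\,\mathbb E_g\Big[N[P]\prod_{e\in P}W_e\Big]=\mu[P]\int_{[P]}\prod_{e\in P}(1+b^n\lambda_{\{e\}})\,d\nu\ge c-o_{\mathbb P}(1).$$
For the inequality, truncate each nonnegative factor at $1+R_n$ and apply Proposition 7. With $X=\mathbb E_gN[P]^2$, we obtain
$$0\le\Delta_P\le X-c+o_{\mathbb P}(1).$$
So the bounded variable $(c-X)_+$ tends to $0$ in probability. But $\mathbb EX=\upsilon_r([P]^2)=c$. Hence $\mathbb E|X-c|=2\mathbb E(c-X)_+\to0$, and $\Delta_P\to0$ in probability. ∎

## 5. Identifying the law

We use Lindeberg's replacement method, as is done for the stochastic heat flow in [5, 6]. The weights below need not be identically distributed.

**Lemma 9.** Let $N$ be a random finite measure on $\Gamma$. Suppose that, for every $n$,
$$(N[P])_{P\in\Gamma_n}\overset d=\Big(\mu[P]\prod_{e\in P}W_e\Big)_{P\in\Gamma_n},$$
where the $W_e$ are independent and nonnegative, with mean one and variance $R(r-n)$. Suppose also that $\sum_{e\in E_n}\mathbb EN[e]^q$ decays exponentially in $n$ for some $q\in(2,3]$. Then $N\overset d=M_r$.

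*Proof.* Let $f$ be a real function of $p_m$, and let $n\ge m$ be large. Define
$$\Phi(w)=\sum_{P\in\Gamma_n}\mu[P]f(P)\prod_{e\in P}w_e.$$
Take $W'$ as in (F2), independent of $W$. Then $\Phi(W)\overset d=N(f)$ and $\Phi(W')\overset d=M_r(f)$.

Extend any array on $E_n$ to earlier generations by $w_d=b^{-1}\sum_i\prod_jw_{d(i,j)}$. For $e=(i_1,j_1)\cdots(i_n,j_n)$, let
$$\sigma(e)=\{(i_1,j_1)\cdots(i_{k-1},j_{k-1})(i_k,j):\ 1\le k\le n,\ j\ne j_k\}.$$
Induction on $n$ gives
$$\sum_{P\ni e}\mu[P]\prod_{e'\in P}w_{e'}=b^{-n}w_e\prod_{d\in\sigma(e)}w_d.\tag{12}$$

Replace $W_e$ by $W'_e$ one edge at a time, in lexicographic order. At the step for $e$, write $\Phi=A+Vw_e$, where $(A,V)$ is independent of $(W_e,W'_e)$. By (12),
$$|V|\le\|f\|_\infty b^{-n}\prod_{d\in\sigma(e)}w_d.$$
The descendants in $E_n$ of the edges $d\in\sigma(e)$ form disjoint lexicographic intervals, none of which contains $e$. So the factors $w_d$ are independent, and each equals either $W_d$ or $W'_d$.

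The first two moments of $W_e$ and $W'_e$ agree, and $|e^{ix}-1-ix+x^2/2|\le|x|^q$. This step therefore changes $\mathbb Ee^{i\Phi}$ by at most
$$\mathbb E|V|^q\,\big(\mathbb EW_e^q+\mathbb E(W_e')^q\big).$$
All the weights have mean one, so their $q$th moments are at least one. The change is thus at most
$$2\|f\|_\infty^q\,b^{-nq}\prod_{d\in\sigma(e)\cup\{e\}}\mathbb EW_d^q\;\mathbb E(W'_d)^q=2\|f\|_\infty^q\,\mathbb EN[e]^q\;a_n\prod_{k=1}^na_k^{b-1}.$$
Here $a_k=\mathbb EM_{r-k}(\Gamma)^q$, and the equality uses (12).

By (F1), $a_k\to1$, so $a_n\prod_ka_k^{b-1}=e^{o(n)}$. Summing over $e$ and letting $n\to\infty$ gives $\mathbb Ee^{iN(f)}=\mathbb Ee^{iM_r(f)}$. These identities, for all cylinder functions $f$, determine the law. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

Lemma 4 gives admissibility, and Proposition 7 gives $\gamma\le1$. Let $\gamma=1$, and fix a metric for weak convergence of laws.

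Suppose the conclusion fails. Then, for some $c>0$ and along a subsequence, $\mathcal G_t(\nu_t)$ is at distance at least $c$ from the law of $M_r$ with probability at least $c$.

By (1), there is $B\ge1$ such that $\mathbb E_gZ^{2+4\delta}\le B$ with probability at least $1-c/2$ for all $t$. Statements (3) and (11), over all $n$, give countably many convergences in probability. We can therefore choose $t_j\to\infty$ and deterministic local measures $\nu^{(j)}$ such that:

- $\mathcal G_{t_j}(\nu^{(j)})$ stays at distance at least $c$ from the law of $M_r$;
- $\mathbb E_gZ^{2+4\delta}\le B$ for every $j$;
- the convergences in (3) and (11) hold deterministically, for every $n$.

The corresponding chaoses are tight, because $\Gamma$ is compact and their mean masses are bounded. Let $N_\infty$ be a subsequential limit in law. We check the hypotheses of Lemma 9.

Fix $n$. The variables $W_e$ of Proposition 8 are bounded in $L^{2+4\delta}$, by Jensen's inequality. Since $N^{\{e\}}$ agrees with $\nu^{(j)}$ off $[e]$, we have $W_e\ge1-b^n\nu^{(j)}[e]$, and this lower bound tends to $0$. Along a further subsequence, the $W_e$ therefore converge in law to independent nonnegative variables with mean one and variance $R_n$. By (11), these give the required product representation of $N_\infty$.

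Statement (11) also gives $\mathbb E_g[N[P]N[P']]\to\upsilon_r([P]\times[P'])$. Hence $J_n\to\int I_n^2\,d\upsilon_r$. Fatou's lemma and Lemmas 4 and 6 now give
$$\sum_{e\in E_n}\mathbb EN_\infty[e]^q\le Cn^2b^{-\eta n}.$$
By Lemma 9, $N_\infty\overset d=M_r$. This is a contradiction. ∎

### Proof of Theorem 1

*Parts 1 and 2.* Let $(N_r)$ be a flow as in the statement, and let $r\le r_0$. GMC preserves the mean, so $\mathbb EN_r=\mu$. By (G2),
$$e^{(r_0-r)T}\,\mathbb EN_r^{\otimes2}=\upsilon_{r_0}^\gamma.$$
Admissibility makes $T$ a.e. finite, so $\mathbb EN_r^{\otimes2}=\upsilon_r^\gamma$. Conditional Jensen gives $\mathbb EN_r(\Gamma)^{2+\varepsilon}<\infty$.

Apply Theorem 2 with $\nu_t=N_{r-t}$. Condition (1) holds because $\mathrm{GMC}_t(\nu_t)\overset d=N_r$ for every $t$. Hence $\gamma\le1$, and if $\gamma=1$ then $N_r\overset d=M_r$ for all $r\le r_0$. Clark's theorem extends this equality to $r>r_0$ and supplies existence.

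*Part 3.* Let $\gamma<1$. For $0\le\beta\le\min(1-\sqrt\gamma,\sqrt{\gamma/2})$, put $\alpha=\sqrt{\gamma-\beta^2}$, so that $\alpha+\beta\le1$. With $M'_r$ an independent copy of $M_r$, define
$$N_r=(1-\alpha-\beta)\mu+\alpha M_r+\beta M'_r.$$
This measure has mean $\mu$ and second moment $\upsilon_r^\gamma$, and its mass has all moments. It is admissible by Lemma 4.

Call the three summands $\pi_0,\pi_1,\pi_2$. If $i\ne j$ or $i=j=0$, then $\mathbb E[\pi_i\otimes\pi_j]$ is a multiple of $\mu^{\otimes2}$. So a.s. $T=0$ holds $\pi_i\otimes\pi_j$-a.e.

Condition on the summands and factor $aT=YY^*$ on $L^2(N_r)$. Let $Y_i$ be $Y$ regarded as a map into $L^2(\pi_i)$. Then $Y_0=0$ and $Y_1Y_2^*=0$. Thus the chaos over $\pi_0$ is $\pi_0$, and the chaoses over $\pi_1$ and $\pi_2$ are conditionally independent. By (G1), the sum of the three is the chaos over $N_r$. Clark's theorem now shows that $(N_r)$ is a GMC flow.

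The third centered moment of $N_r(\Gamma)$ is $\alpha^3+\beta^3$ times that of $M_r(\Gamma)$, which is positive. The factor $\alpha^3+\beta^3$ is strictly decreasing in $\beta$ on the chosen interval, so these flows are distinct. ∎

## 7. Condition (1) cannot be omitted from Theorem 2

Let $s=r-t$, with $t$ so large that $R(s)\le1$. Choose a random nonempty $S\subset E_n$ with probability $\mu[S]^2R(s-n)^{|S|}/R(s)$. Expanding the power in (F2) shows that these probabilities sum to one, and that
$$\mathbb E\,\mu(\,\cdot\mid[S])^{\otimes2}=\frac{\upsilon_s-\mu^{\otimes2}}{R(s)}$$
on cylinders of generation $n$.

By compactness, the random probability measures $\mu(\,\cdot\mid[S])$ have a subsequential limit in law, $\zeta$, as $n\to\infty$. It satisfies the same identity on all Borel sets. Taking marginals gives $\mathbb E\zeta=\mu$.

Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta$, and let $K$ be an independent Poisson variable with mean $R(s)$. Put
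$$\nu_t=(1-R(s))\mu+\zeta_1+\dots+\zeta_K.$$
Then $\mathbb E\nu_t=\mu$ and $\mathbb E\nu_t^{\otimes2}=\upsilon_{r-t}$.

With probability $e^{-R(s)}\to1$, we have $K=0$. On that event $T=0$ a.e., so the chaos equals $(1-R(s))\mu$. Hence $\mathrm{GMC}_t(\nu_t)$ converges to $\mu$ rather than to $M_r$.
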